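\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools,microtype,bm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim*}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\da}{{\downarrow}}
\newcommand{\rst}{{\restriction}}
\newcommand{\iso}{\cong}
\newcommand{\Los}{{\L}o\'{s}}

\title{An exact {\L}o\'{s} theorem for cohesive powers}
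\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $\Sigma_3$ sentence true of a computable structure is true of its cohesive powers.  Beyond this, the theory of a cohesive power depends on the presentation and on the cohesive set.  We determine which theories occur.  If $\mc{A}$ is an infinite $2$-decidable linear order, Boolean algebra, equivalence structure, or tree, then the theories of the cohesive powers of the computable copies of $\mc{A}$ are exactly the completions of the $\Sigma_3$ theory of $\mc{A}$, and a single copy realizes all of them.  This is an instance of a theorem that, relative to all sufficiently strong oracles, applies to every countable structure.  We deduce a Keisler--Shelah theorem, and we show that the sentences preserved by cohesive powers relative to all oracles are exactly the $\Sigma_3$ sentences, up to equivalence.  Finally, we classify the cohesive powers of computable copies of $\omega$ over co-c.e.\ cohesive sets.  They are the linear orders with first block $\omega$ and finite condensation $\bm{1} + \eta$ that have a presentation in which $0''$ computes the order, successor, and block relations.
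\end{abstract}

\maketitle

\section{Introduction}

Skolem~\cite{Skolem} obtained a non-standard model of true arithmetic by identifying arithmetical functions that agree almost everywhere on a suitable infinite set.  Feferman, Scott, and Tennenbaum~\cite{FST} found that the same procedure, applied to computable functions, never even yields a model of Peano arithmetic.  The resulting structures have a substantial literature, including~\cite{Lerman, HW, Shavrukov}.  Dimitrov~\cite{Dimitrov} extended the construction from arithmetic to all computable structures.  His \emph{cohesive power} $\prod_C \mc{A}$ consists of the partial computable functions into $\mc{A}$, taken modulo agreement on almost all of a cohesive set $C$.  What remains of \Los's theorem is that every $\Sigma_3$ sentence true of $\mc{A}$ is true of $\prod_C \mc{A}$.

Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite{DHMSSV} ask how the cohesive power varies with the computable presentation of $\mc{A}$.  They show that the $\Pi_3$ sentence asserting the existence of immediate successors can fail in a cohesive power of a computable copy of $\omega$.  Over any co-c.e.\ cohesive set they realize $\omega + \eta$, as well as orders consisting of $\omega$ followed by certain shuffles.  Shafer~\cite{Shafer} realizes the same orders over all $\Delta_2$ cohesive sets at once, and Gonzalez and Shafer~\cite{GS} construct a computable linear order with no computably presentable cohesive power.  These results produce particular cohesive powers.  Our aim is to describe the whole range of possibilities, for structures in general.

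We prove the following.  A structure is \emph{$n$-decidable} if its $\Sigma_n$ diagram is computable.

\begin{itemize}
\item Let $\mc{A}$ be an infinite $2$-decidable linear order, Boolean algebra, equivalence structure, or tree.  A complete theory is the theory of a cohesive power of a computable copy of $\mc{A}$ if and only if it contains the $\Sigma_3$ theory of $\mc{A}$.  One copy serves for all such theories.  Indeed, its cohesive powers include every sufficiently saturated countable $\Sigma_2$-elementary extension of $\mc{A}$ (Theorem~\ref{thm-Noeth}).

\medskip

\item To every countably infinite structure $\mc{A}$ we attach an explicit first-order theory $\Lambda$.  The theories of the cohesive powers of the computable copies of $\mc{A}$ are exactly the completions of $\Lambda$.  This holds outright under a decidability hypothesis (Theorem~\ref{thm-ExactLos}), and it holds with no hypothesis on $\mc{A}$ relative to all sufficiently strong oracles (Corollary~\ref{cor-Cone}).

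\medskip

\item A $2$-decidable linear order is either computably categorical or has a computable copy with continuum many pairwise non-elementarily equivalent cohesive powers (Corollary~\ref{cor-Dichotomy}).

\medskip

\item A linear order is a cohesive power of a computable copy of $\omega$ over some co-c.e.\ cohesive set if and only if its first block has type $\omega$, its finite condensation has type $\bm{1} + \eta$, and it has a presentation in which $0''$ computes the order, successor, and block relations.  The $\Delta_2$ cohesive sets give the same orders (Theorem~\ref{thm-Omega}).
\end{itemize}

Two classical theorems on ultrapowers thereby acquire exact effective counterparts.

\begin{itemize}
\item Ultrapowers preserve all sentences.  Cohesive powers of $n$-decidable structures preserve $\Sigma_{n+3}$ sentences~\cite[Theorem~2.9]{DHMSSV}.  We prove the converse:  a sentence that they preserve relative to every oracle is logically equivalent to a $\Sigma_{n+3}$ sentence (Theorem~\ref{thm-Preservation}).

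\medskip

\item By the Keisler--Shelah theorem, two structures have isomorphic ultrapowers exactly when they have the same theory.  The same holds for cohesive powers of decidable presentations (\cite{Nelson} and~\cite[Theorem~2.22]{DHMSSV}), but it fails in both directions for computable presentations~\cite{DHMSSV}.  We show that equality of theories is replaced by joint consistency of the theories $\Lambda$ (Theorem~\ref{thm-KS}).  For example, two infinite $2$-decidable linear orders have computable copies with isomorphic cohesive powers if and only if the union of their $\Sigma_3$ theories is consistent.
\end{itemize}

The closest earlier characterization that we know of is Mooney-Foley's~\cite{MF}, which identifies the theories of cohesive products of uniformly decidable finite structures with the pseudofinite theories.  There \Los's theorem holds in full, whereas here the problem is to control its failure.  Our copies are built by finite-injury re-embedding, as in~\cite{AN, GD, Remmel}, and our co-c.e.\ set is built by a variant of Friedberg's maximal set construction~\cite{Friedberg}.  The new ingredient is to prepare the copy for every step of every possible back-and-forth argument, and then to let the cohesive set select which argument takes place.  In particular, we construct the cohesive set, whereas in~\cite{DHMSSV, Shafer} it may be prescribed.

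Section~\ref{sec-Open} defines $\Lambda$ and shows that it holds in cohesive powers.  Section~\ref{sec-Universal} proves the converse.  Section~\ref{sec-Pres} contains the preservation and isomorphism theorems.  Section~\ref{sec-Noeth} computes $\Lambda$ for linear orders and related structures.  Section~\ref{sec-CoCe} treats co-c.e.\ cohesive sets.

\section{Open relations and cohesive powers}\label{sec-Open}

We write $(\varphi_e)_{e \in \Nb}$ for the standard list of partial computable functions and $W_e$ for $\dom(\varphi_e)$.  For a tuple $\vec{\chi}$ of partial computable functions, any assertion about $\vec{\chi}(n)$ includes the assertion that all of its entries converge.  The notation $X \subseteq^* Y$ means that $X \setminus Y$ is finite.

Throughout, $\mf{L}$ is a computable relational language.  Function and constant symbols are replaced by their graphs, which affects neither cohesive powers nor $\Sigma_n$-definability for $n \geq 1$.  Unless stated otherwise, $\mc{A}$ is an $\mf{L}$-structure with domain $A = \Nb$.

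\begin{Definition}
An infinite set $C \subseteq \Nb$ is \emph{cohesive} if no c.e.\ set splits it into two infinite parts.  Let $\mc{B}$ be a computable structure.  The \emph{cohesive power} $\prod_C \mc{B}$ consists of the partial computable functions $\chi$ into $\mc{B}$ with $C \subseteq^* \dom(\chi)$, modulo equality at almost every $n \in C$.  A relation holds of classes $[\vec{\chi}]$ if it holds of $\vec{\chi}(n)$ for almost every $n \in C$.
\end{Definition}

Write $\mc{A} \preceq_n \mc{M}$ if $\mc{A}$ is a substructure of $\mc{M}$ and the two agree on $\Sigma_n$ formulas with parameters from $\mc{A}$.  It suffices for this that the $\Pi_n$ formulas true in $\mc{A}$ remain true in $\mc{M}$.  Let $\Th_{\Sigma_n}(\mc{A})$ be the set of $\Sigma_n$ sentences true in $\mc{A}$.  The next lemma is standard and holds for structures of any size.

\begin{Lemma}\label{lem-Diagram}
\begin{enumerate}[(1)]
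\item A theory $T$ has a model $\mc{M}$ with $\mc{A} \preceq_n \mc{M}$ if and only if $T \cup \Th_{\Sigma_{n+1}}(\mc{A})$ is consistent.
\item If a sentence $\Phi$ is not equivalent to a $\Sigma_{n+1}$ sentence, then there are $\mc{A} \preceq_n \mc{M}$ with $\mc{A} \models \Phi$ and $\mc{M} \models \neg\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), apply compactness to $T$ together with the $\Pi_n$ diagram of $\mc{A}$.  For (2), compactness gives a model $\mc{A}$ of $\Phi$ and all $\Pi_{n+1}$ consequences of $\neg\Phi$.  Apply (1) with $T = \{\neg\Phi\}$.
\end{proof}

\subsection*{Systems of open relations}

\begin{Definition}
Let $P \subseteq A$ be finite.  A relation on $A$ is \emph{open over $P$} if it is a union of relations defined by $\Sigma_1$ formulas with parameters from $P$.  It is \emph{open} if it is open over some finite $P$.  For $Z \subseteq A^k$, the \emph{closure} $\cl_P(Z)$ is the complement of the largest relation that is open over $P$ and disjoint from $Z$.
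\end{Definition}

Call an injection between subsets of $A$ an \emph{$s$-embedding} if it preserves the first $s$ relations of $\mf{L}$ and their negations.  The closure of $Z$ consists of the tuples that can be moved into $Z$ at any finite stage of a construction.

\begin{Lemma}\label{lem-Closure}
A tuple $\vec{a}$ is in $\cl_P(Z)$ if and only if, for every $s$ and every finite $F \subseteq A$ containing $P$ and $\vec{a}$, there is an $s$-embedding $h \colon F \to A$ that fixes $P$ pointwise and has $h(\vec{a}) \in Z$.
\end{Lemma}

\begin{proof}
By definition, $\vec{a} \in \cl_P(Z)$ means that every $\Sigma_1$ formula over $P$ that is true of $\vec{a}$ is true of a member of $Z$.  The existence of an $s$-embedding of $F$ that fixes $P$ and sends $\vec{a}$ to $\vec{x}$ is such a formula.  Conversely, any such formula is preserved by $h$ once $F$ contains its witnesses and $s$ is large enough.
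\end{proof}

A formula is \emph{positive} if it is built from atomic formulas using $\wedge$, $\vee$, and $\exists$.  We count `true' and `false' as relations of arity $0$.

\begin{Definition}\label{def-System}
Let $\mc{O}$ be a countable sequence of open relations on $\mc{A}$.  Let $\mf{L}(\mc{O})$ be $\mf{L}$ with a new symbol for each of them, and let $(\mc{A}, \mc{O})$ be the corresponding expansion.  Call $\mc{O}$ a \emph{system} on $\mc{A}$ if it includes
\begin{enumerate}[(1)]
\item every relation defined by a quantifier-free $\mf{L}$-formula with parameters;
\item every relation defined by a positive $\mf{L}(\mc{O})$-formula; and
\item the complement of $\cl_P(\exists y\, \theta)$, for every quantifier-free $\mf{L}(\mc{O})$-formula $\theta(\vec{x}, y)$ and every finite $P \subseteq A$.
\end{enumerate}
The system is \emph{effective} if $(\mc{A}, \mc{O})$ is $1$-decidable.

Let $T(\mc{A}, \mc{O})$ be the set of sentences $\forall \vec{x}\, (\alpha \to \beta)$ that are true in $(\mc{A}, \mc{O})$, where $\alpha$ and $\beta$ are positive.  Let $\Lambda(\mc{A}, \mc{O})$ be the set of $\mf{L}$-sentences that follow from $T(\mc{A}, \mc{O})$.
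\end{Definition}

Each of the three operations produces open relations, so every $\mc{A}$ has a least system.  We often write $\mc{A}$ for $(\mc{A}, \mc{O})$.

A \emph{type} $p(\vec{x})$ is a maximal set of quantifier-free $\mf{L}(\mc{O})$-formulas in the variables $\vec{x}$ that is finitely satisfiable in $\mc{A}$.  Let $p^+$ be the set of atomic formulas in $p$.  For a tuple $\vec{m}$ in an $\mf{L}(\mc{O})$-structure, $\tp(\vec{m})$ is the set of quantifier-free formulas that $\vec{m}$ satisfies.  The following lemma contains everything that our constructions need from $T(\mc{A}, \mc{O})$.

\begin{Lemma}\label{lem-Model}
Let $\mc{M} \models T(\mc{A}, \mc{O})$, and let $\vec{m}$ be a tuple from $\mc{M}$.
\begin{enumerate}[(1)]
\item The set $\tp(\vec{m})$ is a type.
\item If $q(\vec{x}, y) \supseteq \tp(\vec{m})$ is a type, then $q^+(\vec{m}, y)$ is finitely satisfiable in $\mc{M}$.
\item Suppose that $p$ is a type, that $\vec{m}$ satisfies $p^+$, and that $\mc{M} \models \exists y\, \theta(\vec{m}, y)$ with $\theta$ quantifier-free.  Then for every finite $P \subseteq A$, the type $p$ contains a formula that defines $\cl_P(\exists y\, \theta)$ in $\mc{A}$.
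\end{enumerate}
\end{Lemma}

\begin{proof}
By conjunctive normal form, every universal sentence true in $(\mc{A}, \mc{O})$ follows from $T(\mc{A}, \mc{O})$.  This gives (1).

For (2), let $\alpha$ be a finite conjunction of members of $q^+$, and let $V \in \mc{O}$ be the relation defined by $\exists y\, \alpha$.  As $\alpha \wedge \neg V(\vec{x})$ is not satisfiable in $\mc{A}$, we have $V(\vec{x}) \in q$, so $\mc{M} \models V(\vec{m})$.  Now use the axiom $\forall \vec{x}\, (V(\vec{x}) \to \exists y\, \alpha)$.

For (3), let $V \in \mc{O}$ be the complement of $\cl_P(\exists y\, \theta)$.  Then $V(\vec{x}) \wedge \theta(\vec{x}, y)$ is not satisfiable in $\mc{A}$, so $\mc{M} \models \neg V(\vec{m})$ by (1).  Hence $V(\vec{x}) \notin p^+$, and so $\neg V(\vec{x}) \in p$.
\end{proof}

\subsection*{The sentences that transfer}

\begin{Proposition}\label{prop-Sound}
Let $\mc{O}$ be an effective system on $\mc{A}$, let $\mc{B}$ be a computable copy of $\mc{A}$, and let $C$ be cohesive.  Then $\prod_C \mc{B}$ expands to a model of $T(\mc{A}, \mc{O})$.  In particular, $\prod_C \mc{B} \models \Lambda(\mc{A}, \mc{O})$.
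\end{Proposition}

\begin{proof}
Transfer $\mc{O}$ to $\mc{B}$ along any isomorphism.  If $U \in \mc{O}$ is open over $P$, then $U$ is the union of the $\Sigma_1$ formulas over $P$ that imply $U$ in $\mc{A}$.  This set of formulas is computable because $\mc{O}$ is effective.  As $P$ is finite, it follows that $U$ is c.e.\ in $\mc{B}$.

Declare that $U([\vec{\chi}])$ holds if $\mc{B} \models U(\vec{\chi}(n))$ for almost every $n \in C$.  For every positive $\alpha$, the set $\{n : \mc{B} \models \alpha(\vec{\chi}(n))\}$ is c.e., and
\begin{align*}
\prod\nolimits_C \mc{B} \models \alpha([\vec{\chi}]) \quad\Leftrightarrow\quad C \subseteq^* \{n : \mc{B} \models \alpha(\vec{\chi}(n))\}.
\end{align*}
This is proved by induction on $\alpha$.  Conjunction is immediate, and disjunction follows from cohesiveness.  For $\exists$, searching a c.e.\ relation for a witness defines a partial computable function.  The axioms of $T(\mc{A}, \mc{O})$ now pass from $\mc{B}$ to $\prod_C \mc{B}$.
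\end{proof}

\section{A computable copy whose cohesive powers realize every possible theory}\label{sec-Universal}

\begin{Definition}
A model $\mc{M}$ of $T(\mc{A}, \mc{O})$ is \emph{positively saturated} if the following holds for every tuple $\vec{m}$.  Whenever a set $\Gamma(\vec{x}, y)$ of atomic formulas is arithmetical in $\tp(\vec{m})$ and $\Gamma(\vec{m}, y)$ is finitely satisfiable in $\mc{M}$, the set $\Gamma(\vec{m}, y)$ is realized in $\mc{M}$.
\end{Definition}

Each tuple gives rise to only countably many sets $\Gamma$.  By an elementary chain argument, every countable model of $T(\mc{A}, \mc{O})$, possibly with additional relations, has a countable positively saturated elementary extension.

\begin{Theorem}\label{thm-Universal}
Let $\mc{O}$ be an effective system on $\mc{A}$.  There is a computable copy $\mc{B}$ of $\mc{A}$ such that for every countable positively saturated $\mc{M} \models T(\mc{A}, \mc{O})$, there is a cohesive set $C$ with $\prod_C \mc{B} \iso \mc{M} \rst \mf{L}$.
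\end{Theorem}

We first build $\mc{B}$, without reference to $\mc{M}$, and afterwards build $C$.

\subsection*{Building copies by moves}

The following framework is used here and in Section~\ref{sec-CoCe}.  At the start of stage $s$ we have an injection $g_s$ from a finite initial segment of $\Nb$ into $A$, with $g_0 = \emptyset$.  During stage $s$ we may \emph{move} by an $s$-embedding $h \colon \ran(g_s) \to A$, which means that we replace $g_s$ by $h \circ g_s$.  We then extend to a map $g_{s+1}$ whose domain and range contain $0, \dots, s$, and whose range contains any other element that we have requested.  The structure $\mc{B}$ has domain $\Nb$.  Its $j$\textsuperscript{th} relation holds of $\vec{b}$ if that relation holds of $g_s(\vec{b})$, where $s > j$ is any stage with $\vec{b}$ in $\dom(g_s)$.  The choice of $s$ does not matter, so $\mc{B}$ is computable.

Moves are made by strategies $0, 1, 2, \dots$, each of which may \emph{restrain} finitely many elements of $\mc{B}$.  A move by strategy $i$ at stage $s$ must fix every element of
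\begin{align*}
P_{i,s} = \{g_s(b) : \text{$b < i$, or $g_s(b) < i$, or $b$ is restrained by some strategy $j < i$}\}.
\end{align*}
Notice that $P_{i,s} \subseteq P_{j,s}$ when $i \leq j$.  The restraint of strategy $i$ will change only when some strategy $j \leq i$ acts.  So if every strategy acts only finitely often, then each $P_{i,s}$ is eventually equal to a fixed finite set $P_i$, and both $g_s$ and $g_s^{-1}$ converge pointwise.  In this case, $g = \lim_s g_s$ is an isomorphism from $\mc{B}$ onto $\mc{A}$.

\subsection*{The copy}

Along with $\mc{B}$, we define partial computable functions $\psi_0, \psi_1, \dots$.  A number $n$ has \emph{height} $k$ at a given moment if $k$ is least such that $\psi_k(n)$ has not been defined.

A \emph{task} is a tuple $(k, e, \vec{\chi}, \theta)$, where $k, e \in \Nb$, $\vec{\chi}$ is a tuple of partial computable functions given by indices, and $\theta(\vec{x}, y)$ is a quantifier-free $\mf{L}(\mc{O})$-formula with $|\vec{x}| = |\vec{\chi}|$.  List all tasks effectively, and assign the $i$\textsuperscript{th} task to strategy $i$.  Each strategy \emph{holds} at most one number at a time.  A number is \emph{protected from $i$} if it is held by a strategy $j < i$ or is among the $i$ least numbers of height $0$.

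Strategy $i < s$, with task $(k, e, \vec{\chi}, \theta)$, \emph{requires attention} at stage $s$ if it holds no number and there is an $n < s$ meeting the following conditions.
\begin{enumerate}[(1)]
\item The number $n$ is in $W_{e,s}$, has height $k$, and is not protected from $i$.
\item The tuple $\vec{\chi}(n)$ converges within $s$ steps and lies in $\dom(g_s)$.
\item There are an $s$-embedding $h \colon \ran(g_s) \to A$ fixing $P_{i,s}$ and an $a \in A$ with $\mc{A} \models \theta(h(g_s(\vec{\chi}(n))), a)$.
\end{enumerate}
Condition (3) is an existential $\mf{L}(\mc{O})$-sentence with parameters, so it is decidable.

The least $i$ that requires attention, if any, acts as follows.  It finds such $n$, $h$, and $a$, moves by $h$, puts $a$ into $\ran(g_{s+1})$, and defines $\psi_k(n) = g_{s+1}^{-1}(a)$.  It then holds $n$ and restrains $\vec{\chi}(n)$ and $\psi_k(n)$.  All strategies $j > i$ give up their numbers and restraints.  This completes the construction.

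Once the strategies $j < i$ have stopped acting, strategy $i$ acts at most once more.  Thus every strategy acts finitely often, and we have the isomorphism $g \colon \mc{B} \to \mc{A}$.  Moreover, once the strategies $j < i$ have stopped acting, the $i$ least numbers of height $0$ keep height $0$ forever.  Hence infinitely many numbers have final height $0$, and the set of numbers protected from $i$ is eventually a fixed finite set.

\subsection*{The cohesive set}

For a c.e.\ set $W$, let
\begin{align*}
X(k, W, \vec{\chi}, \theta) = \{n \in W : \text{$n$ has final height $k$ and $\mc{A} \models \theta(g(\vec{\chi}(n)))$}\}.
\end{align*}
For a type $p$, call $(k, W, \vec{\chi}, p)$ a \emph{condition} if $X(k, W, \vec{\chi}, \theta)$ is infinite for every $\theta \in p$.  The next lemma assigns a type to a given function.  The one after it produces a function of a given type.

\begin{Lemma}\label{lem-Forth}
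Let $(k, W, \vec{\chi}, p)$ be a condition, and let $\chi'$ be partial computable with $W \subseteq \dom(\chi')$.  Then there is a type $q \supseteq p$, arithmetical in $p$, such that $(k, W, (\vec{\chi}, \chi'), q)$ is a condition.
\end{Lemma}

\begin{proof}
List the quantifier-free formulas in $(\vec{x}, y)$ as $\theta_0, \theta_1, \dots$.  Successively choose $\theta_j' \in \{\theta_j, \neg\theta_j\}$, preferring $\theta_j$, so that
\begin{align*}
X\bigl(k, W, (\vec{\chi}, \chi'), \theta \wedge \theta_0' \wedge \dots \wedge \theta_j'\bigr)
\end{align*}
is infinite for every $\theta \in p$.  One of the two choices works, as otherwise the conjunction of two counterexamples from $p$ would contradict the previous step.  Let $q = \{\theta_j : \theta_j' = \theta_j\}$.  The choices are uniformly arithmetical in $p$ because $g$ is $\Delta_2$.
\end{proof}

\begin{Lemma}\label{lem-Back}
Let $(k, W, \vec{\chi}, p)$ be a condition, and let $\mc{M} \models T(\mc{A}, \mc{O})$.  Suppose that $\vec{m}$ satisfies $p^+$ in $\mc{M}$, and let $m$ be any element of $\mc{M}$.  Then $(k+1, W, (\vec{\chi}, \psi_k), \tp(\vec{m}, m))$ is a condition.
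\end{Lemma}

\begin{proof}
Fix $\theta \in \tp(\vec{m}, m)$ and $N \in \Nb$.  We find a member of $X(k+1, W, (\vec{\chi}, \psi_k), \theta)$ above $N$.  Let $W_e = \{n \in W : n > N\}$, and let $i$ be the strategy with task $(k, e, \vec{\chi}, \theta)$.  Work after the last stage at which a strategy $j < i$ acts.

If strategy $i$ ever holds a number $n$, then it holds $n$ forever.  In this case $n \in W_e$, the final height of $n$ is $k+1$, and the restraint ensures that $\mc{A} \models \theta(g(\vec{\chi}(n)), g(\psi_k(n)))$.  So $n$ is as required.

Suppose for a contradiction that strategy $i$ never holds a number.  By Lemma~\ref{lem-Model}(3), some $\rho \in p$ defines $\cl_{P_i}(\exists y\, \theta)$.  The set $X(k, W, \vec{\chi}, \rho)$ is infinite, so it contains an $n > N$ that is not protected from $i$ at late stages.  At all sufficiently large stages $s$, this $n$ meets conditions (1) and (2), and also $P_{i,s} = P_i$ and
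\begin{align*}
g_s(\vec{\chi}(n)) = g(\vec{\chi}(n)) \in \cl_{P_i}(\exists y\, \theta).
\end{align*}
Lemma~\ref{lem-Closure} with $F = \ran(g_s)$ yields condition (3).  Thus strategy $i$ acts, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Universal}]
Let $\mc{M}$ be a countable positively saturated model of $T(\mc{A}, \mc{O})$.  It is infinite, so we may assume that its domain is $\Nb$.  We define conditions
\begin{align*}
(t, V_t, \vec{\chi}_t, \tp(\vec{m}_t))
\end{align*}
for $t \in \Nb$, together with numbers $n_0 < n_1 < \cdots$.  Begin with $V_0 = \Nb$ and empty tuples.  This is a condition because infinitely many numbers have final height $0$.  Step $t$ has three parts.

First, set $V = V_t$.  For $e = 0, \dots, t$ in turn, check whether $(t, V \cap W_e, \vec{\chi}_t, \tp(\vec{m}_t))$ is a condition.  If it is, replace $V$ by $V \cap W_e$ and say that $e$ is \emph{accepted}.  Let $V_{t+1}$ be the resulting set.

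Second, for each $e \leq t$ not accepted at this step, there is a $\theta \in \tp(\vec{m}_t)$ such that $X(t, V_{t+1}, \vec{\chi}_t, \theta) \cap W_e$ is finite.  Types are closed under conjunction.  We may therefore choose an $n_t \in V_{t+1}$, larger than the previous choices, such that $n_t$ lies in none of these $W_e$ and $g(\vec{\chi}_t(n_t))$ satisfies every formula of $\tp(\vec{m}_t)$ with code at most $t$.

Third, let $e$ be the least number that has been accepted but not yet \emph{used}, let $\chi' = \varphi_e$, and declare $e$ used.  If there is no such $e$, let $\chi'$ be the identity.  In either case $V_{t+1} \subseteq \dom(\chi')$.  Lemma~\ref{lem-Forth} gives a condition $(t, V_{t+1}, (\vec{\chi}_t, \chi'), q)$, where $q \supseteq \tp(\vec{m}_t)$ is arithmetical in $\tp(\vec{m}_t)$.  By Lemma~\ref{lem-Model}(2) and positive saturation, there is an $m'$ such that $(\vec{m}_t, m')$ satisfies $q^+$.  Put
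\begin{align*}
\vec{m}_{t+1} = (\vec{m}_t, m', t) \qquad\text{and}\qquad \vec{\chi}_{t+1} = (\vec{\chi}_t, \chi', \psi_t).
\end{align*}
By Lemma~\ref{lem-Back}, $(t+1, V_{t+1}, \vec{\chi}_{t+1}, \tp(\vec{m}_{t+1}))$ is a condition.  This completes step $t$.

Let $C = \{n_t : t \in \Nb\}$.  If $e$ is ever accepted, then $C \subseteq^* W_e$.  If not, then $n_t \notin W_e$ for all $t \geq e$.  So $C$ is cohesive.

Let $m_0, m_1, \dots$ and $\chi_0, \chi_1, \dots$ be the sequences of which the $\vec{m}_t$ and the $\vec{\chi}_t$ are initial segments.  The first lists all of $\mc{M}$.  The second includes every $\varphi_e$ with $C \subseteq^* W_e$, because every accepted number is eventually used.  By the choice of the $n_t$, for every $j$ and every $\theta \in \tp(m_0, \dots, m_j)$,
\begin{align*}
\mc{A} \models \theta\bigl(g(\chi_0(n)), \dots, g(\chi_j(n))\bigr) \quad\text{for almost every $n \in C$}. \tag{$*$}\label{eq-Match}
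\end{align*}
Apply~\eqref{eq-Match} to the atomic and negated atomic $\mf{L}$-formulas, including equalities.  It follows that $m_j \mapsto [\chi_j]$ is a well-defined isomorphism from $\mc{M} \rst \mf{L}$ onto $\prod_C \mc{B}$.
\end{proof}

\subsection*{The exact form of \Los's theorem}

\begin{Theorem}\label{thm-ExactLos}
Let $\mc{O}$ be an effective system on $\mc{A}$, and let $\mc{B}$ be the copy from Theorem~\ref{thm-Universal}.  The following are equivalent for a complete consistent $\mf{L}$-theory $T$.
\begin{enumerate}[(1)]
\item $T$ is the theory of a cohesive power of some computable copy of $\mc{A}$.
\item $T \supseteq \Lambda(\mc{A}, \mc{O})$.
\item $T$ is the theory of a cohesive power of $\mc{B}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{prop-Sound} shows that (1) implies (2), and (3) trivially implies (1).  If (2) holds, then $T \cup T(\mc{A}, \mc{O})$ is consistent by compactness.  It thus has a countable positively saturated model, and Theorem~\ref{thm-Universal} gives (3).
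\end{proof}

In particular, $\Lambda(\mc{A}, \mc{O})$ is the same for all effective systems $\mc{O}$.  The proofs relativize to an oracle $X$.  Here one uses $X$-computable copies, sets that are cohesive for the $X$-c.e.\ sets, and partial $X$-computable functions.

\begin{Corollary}\label{cor-Cone}
Let $\mc{A}$ be any countably infinite $\mf{L}$-structure, and let $\mc{O}$ be any system on $\mc{A}$.  There is an $X_0$ such that, relative to every $X \geq_{\mathrm{T}} X_0$, the theories of the cohesive powers of the computable copies of $\mc{A}$ are exactly the completions of $\Lambda(\mc{A}, \mc{O})$.
\end{Corollary}

\begin{proof}
Let $X_0$ be the $\Sigma_1$ diagram of a presentation of $(\mc{A}, \mc{O})$, and relativize Theorem~\ref{thm-ExactLos}.
\end{proof}

\begin{Example}
In $\mc{N} = (\Nb, 0, 1, +, \times)$ every element is $\Sigma_1$-definable, so every relation is open and $\cl_P(Z) = Z$.  The least system consists of the arithmetical relations, and $\Lambda$ is true arithmetic.  Corollary~\ref{cor-Cone} thus recovers Skolem's construction.  Without an oracle, no cohesive power of $\mc{N}$ satisfies Peano arithmetic~\cite{FST, Shavrukov}.  So in Theorem~\ref{thm-ExactLos} it is not enough to assume that $\mc{A}$ is computable.
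\end{Example}

\section{Preservation and isomorphism theorems}\label{sec-Pres}

\begin{Theorem}\label{thm-Preservation}
Let $n \geq 0$.  An $\mf{L}$-sentence $\Phi$ is logically equivalent to a $\Sigma_{n+3}$ sentence if and only if, relative to every oracle, every cohesive power of every $n$-decidable model of $\Phi$ satisfies $\Phi$.
\end{Theorem}

\begin{proof}
The forward direction is the relativization of~\cite[Theorem~2.9]{DHMSSV}.  Suppose that $\Phi$ is not equivalent to a $\Sigma_{n+3}$ sentence.  By Lemma~\ref{lem-Diagram}, there are $\mc{A}^* \preceq_{n+2} \mc{M}^*$ with $\mc{A}^* \models \Phi$ and $\mc{M}^* \models \neg\Phi$.  Both are necessarily infinite.  Expand both by a relation for each $\Sigma_n$ formula, and work in this larger language.  Then $\mc{A}^* \preceq_2 \mc{M}^*$, and a computable copy of an elementary substructure of $\mc{A}^*$ is $n$-decidable in the original language.  By passing to an elementary extension of the pair $(\mc{M}^*, \mc{A}^*)$, we may assume that $\mc{A}^*$ is $\aleph_0$-saturated.

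Each open relation $U$ on $\mc{A}^*$ is a union of $\Sigma_1$ formulas over a finite set.  Interpret $U$ in $\mc{M}^*$ by the same union.  Suppose that $U \subseteq V$ are open in $\mc{A}^*$.  By saturation, each formula in the union for $U$ implies a finite disjunction of formulas from the union for $V$.  This implication is $\Pi_2$, so it holds in $\mc{M}^*$.  Thus the interpretation is well-defined and preserves inclusions.  It also commutes with positive formulas, because $\wedge$, $\vee$, and $\exists$ distribute over unions.  Therefore every sentence $\forall \vec{x}\, (\alpha \to \beta)$, with $\alpha$ and $\beta$ positive in the open relations, passes from $\mc{A}^*$ to $\mc{M}^*$.

Now alternate the downward L\"{o}wenheim--Skolem theorem with closing under the operations of Definition~\ref{def-System}.  This yields a countable $\mc{A} \subseteq \mc{A}^*$ and a countable family $\mc{O}^*$ of relations on $\mc{A}^*$ with the following properties.  Each member of $\mc{O}^*$ is open over a finite subset of $\mc{A}$, the family $\mc{O}^*$ is closed under the three operations with parameters from $\mc{A}$, and $(\mc{A}, \mc{O})$ is an elementary substructure of $(\mc{A}^*, \mc{O}^*)$, where $\mc{O}$ consists of the restrictions to $\mc{A}$.

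By elementarity, a $\Sigma_1$ formula over $P \subseteq A$ is disjoint from $\exists y\, \theta$ in $\mc{A}$ if and only if it is so in $\mc{A}^*$.  Thus closure commutes with restriction, and $\mc{O}$ is a system on $\mc{A}$.  The theory $T(\mc{A}, \mc{O})$ holds in $\mc{A}^*$ and hence in $\mc{M}^*$, so $\neg\Phi$ is consistent with $\Lambda(\mc{A}, \mc{O})$.  By Corollary~\ref{cor-Cone}, relative to some oracle, a computable copy of the model $\mc{A}$ of $\Phi$ has a cohesive power satisfying $\neg\Phi$.
\end{proof}

\begin{Theorem}\label{thm-KS}
For $i < 2$, let $\mc{O}_i$ be an effective system on the $\mf{L}$-structure $\mc{A}_i$.  The following are equivalent.
\begin{enumerate}[(1)]
\item $\Lambda(\mc{A}_0, \mc{O}_0) \cup \Lambda(\mc{A}_1, \mc{O}_1)$ is consistent.
\item There are computable copies $\mc{B}_i$ of $\mc{A}_i$ and a cohesive set $C$ with $\prod_C \mc{B}_0 \iso \prod_C \mc{B}_1$.
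\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition~\ref{prop-Sound} shows that (2) implies (1).  Assume (1).  Any completion of the union is consistent with each $T(\mc{A}_i, \mc{O}_i)$.  By Robinson's joint consistency theorem (see~\cite{CK}), there are countable models $\mc{M}_i \models T(\mc{A}_i, \mc{O}_i)$ with isomorphic $\mf{L}$-reducts.  To obtain one cohesive set for both, we apply Theorem~\ref{thm-Universal} to the disjoint union $\mc{D} = \mc{A}_0 \sqcup \mc{A}_1$, with a unary relation marking $\mc{A}_0$.

A \emph{rectangle} $Z_0 \times Z_1$ is the relation on $\mc{D}$ obtained by dividing the coordinates into two groups and requiring group $i$ to satisfy a relation $Z_i$ on $\mc{A}_i$.  Let $\mc{O}$ list the finite unions of rectangles with $Z_i \in \mc{O}_i$.  These relations are open, and items (1) and (2) of Definition~\ref{def-System} follow from the same items for the $\mc{O}_i$.  For item (3), if $\theta$ is quantifier-free, then $\exists y\, \theta$ is a finite union of rectangles with sides of the form $\exists y\, \theta_i$, where $\theta_i$ is quantifier-free in $\mf{L}(\mc{O}_i)$.  Closure commutes with finite unions, and Lemma~\ref{lem-Closure} gives
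\begin{align*}
\cl_P(Z_0 \times Z_1) = \cl_{P \cap A_0}(Z_0) \times \cl_{P \cap A_1}(Z_1).
\end{align*}
The complement of each such closed rectangle is in $\mc{O}$, and hence so is the complement of $\cl_P(\exists y\, \theta)$.  Thus $\mc{O}$ is a system.  It is effective because an existential sentence about $(\mc{D}, \mc{O})$ reduces effectively to finitely many existential sentences about the two sides.

Interpret $\mc{O}$ in $\mc{M} = \mc{M}_0 \sqcup \mc{M}_1$ by the same unions of rectangles.  Using the theories $T(\mc{A}_i, \mc{O}_i)$, every positive formula can be rewritten as a finite union of rectangles with sides in the $\mc{O}_i$, in the same way in $\mc{D}$ and in $\mc{M}$.  If an inclusion between two such unions fails at a tuple of $\mc{M}$, then it fails in $\mc{D}$, by Lemma~\ref{lem-Model}(1) applied to the two parts of the tuple.  So $\mc{M} \models T(\mc{D}, \mc{O})$.

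Expand $\mc{M}$ by the graph of an $\mf{L}$-isomorphism between its two sides, and take a countable positively saturated elementary extension.  Its two sides are still $\mf{L}$-isomorphic.  By Theorem~\ref{thm-Universal}, its reduct to the language of $\mc{D}$ is isomorphic to $\prod_C \mc{B}$ for a computable copy $\mc{B}$ of $\mc{D}$ and a cohesive set $C$.  The two sides of $\mc{B}$ are computable copies $\mc{B}_i$ of the $\mc{A}_i$, and the two sides of $\prod_C \mc{B}$ are $\prod_C \mc{B}_0$ and $\prod_C \mc{B}_1$.
\end{proof}

\section{Linear orders and other Noetherian structures}\label{sec-Noeth}

For many familiar structures, systems add nothing to the first-order language.

\begin{Definition}
A structure is \emph{Noetherian} if each of its open relations is defined by a single $\Sigma_1$ formula with parameters.
\end{Definition}

By a \emph{tree} we mean a partial order in which the predecessors of each element form a chain.  The use of well-quasi-orders to control existential types, as in the next lemma, is familiar from Richter's work~\cite{Richter}.

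\begin{Lemma}\label{lem-WQO}
Linear orders, Boolean algebras, equivalence structures, and trees are Noetherian.
\end{Lemma}

\begin{proof}
Fix $k$, and consider the finite substructures of $\mc{A}$ with $k$ distinguished elements.  For Boolean algebras, consider only finite subalgebras.  In each case these are well-quasi-ordered by the embeddings that respect the distinguished elements.  For linear orders, apply Dickson's lemma to the sizes of the intervals between distinguished elements.  For Boolean algebras, apply it to the numbers of atoms below the cells of the partition that the distinguished elements generate.  For equivalence structures, apply Higman's theorem~\cite{Higman} to the sizes of the classes.  For trees, apply Kruskal's theorem~\cite{Kruskal} with finitely many labels.

Let $U$ be open over $P$.  Then $U$ is the union of those relations of the form
\begin{align*}
\{\vec{x} : \text{some embedding of $F$ into $\mc{A}$ fixes $P$ and sends $\vec{a}$ to $\vec{x}$}\}
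\end{align*}
that it contains, where $F$ is a finite substructure as above containing $P$ and $\vec{a}$.  Each of these relations is $\Sigma_1$, and it can only shrink when $(F, \vec{a}, P)$ increases in the quasi-order.  So finitely many minimal ones suffice.
\end{proof}

\begin{Theorem}\label{thm-Noeth}
Let $\mc{A}$ be an infinite $2$-decidable Noetherian structure, such as a $2$-decidable linear order, Boolean algebra, equivalence structure, or tree.
\begin{enumerate}[(1)]
\item The theories of the cohesive powers of the computable copies of $\mc{A}$ are exactly the completions of $\Th_{\Sigma_3}(\mc{A})$.
\item A single computable copy of $\mc{A}$ realizes all of these theories.  Its cohesive powers include every countable $\mc{M} \succeq_2 \mc{A}$ that is positively saturated when expanded by the relations $\Sigma_1$-definable over $\mc{A}$.
\item If $\mc{A}'$ is another such structure, then $\mc{A}$ and $\mc{A}'$ have computable copies with isomorphic cohesive powers over a common cohesive set if and only if $\Th_{\Sigma_3}(\mc{A}) \cup \Th_{\Sigma_3}(\mc{A}')$ is consistent.
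\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\mc{O}$ list the relations defined by $\Sigma_1$ formulas with parameters.  These are all of the open relations, so $\mc{O}$ is a system.  An existential $\mf{L}(\mc{O})$-formula translates effectively into a $\Sigma_2$ formula with parameters, so $\mc{O}$ is effective.

Consider a model of $T(\mc{A}, \mc{O})$.  For each $a \in A$, exactly one element satisfies the relation $\{a\}$, and we identify this element with $a$.  The axioms say that the symbols for negated atomic $\mf{L}$-formulas define the complements of those formulas.  They then also say that each symbol of $\mc{O}$ agrees with its defining $\Sigma_1$ formula.  Given these definitions, $T(\mc{A}, \mc{O})$ amounts to the $\Pi_2$ diagram of $\mc{A}$.  So the models of $T(\mc{A}, \mc{O})$ are, up to isomorphism, the structures $\mc{M} \succeq_2 \mc{A}$ with their definitional expansions.  By Lemma~\ref{lem-Diagram}, $\Th_{\Sigma_3}(\mc{A})$ axiomatizes $\Lambda(\mc{A}, \mc{O})$.  Now apply Theorems~\ref{thm-Universal}, \ref{thm-ExactLos}, and~\ref{thm-KS}.
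\end{proof}

We do not know whether Theorem~\ref{thm-Noeth} holds for all infinite computable linear orders.

To apply the theorem, we recall how $\Sigma_1$ formulas behave in linear orders.  A tuple cuts a linear order into finitely many open intervals, including the two at the ends.  Call their sizes, taken in $\Nb \cup \{\infty\}$, the \emph{gaps} of the tuple.  Suppose that $\vec{a}$ and $\vec{b}$, possibly from different orders, are ordered in the same way and that each gap of $\vec{a}$ is at most the corresponding gap of $\vec{b}$.  Then witnesses for $\vec{a}$ can be copied over to $\vec{b}$, so every $\Sigma_1$ formula true of $\vec{a}$ is true of $\vec{b}$.  Likewise, the truth value of a $\Sigma_1$ formula can be computed from the ordering of the tuple and its gaps.

A computable linear order is computably categorical if and only if it has only finitely many successor pairs~\cite{GD, Remmel}.  Each computable copy of such an order is computably isomorphic to a finite sum of finite orders and copies of $\Qb$, so it is isomorphic to all of its cohesive powers by~\cite[Sections~2 and~3]{DHMSSV}.  Every other $2$-decidable linear order is at the opposite extreme.

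\begin{Corollary}\label{cor-Dichotomy}
Let $\mc{A}$ be a $2$-decidable linear order with infinitely many successor pairs.  Then some computable copy of $\mc{A}$ has continuum many pairwise non-elementarily equivalent cohesive powers.
\end{Corollary}

\begin{proof}
Write $\mc{A} = I + J$, where $I$ is the set of points having only finitely many successor pairs below them.  Either part may be empty.  Given integers $k_0, k_1, \dots \geq 2$, let $N$ be obtained from
\begin{align*}
K = \bm{1} + \eta + \bm{k}_0 + \eta + \bm{k}_1 + \eta + \cdots
\end{align*}
by replacing each point with a copy of $\eta + \bm{2} + \eta$.  Let $\mc{M} = I + N + J$.

We claim that $\mc{A} \preceq_2 \mc{M}$.  It suffices to show that if $\mc{M} \models \pi(\vec{a}, \vec{m})$, where $\pi$ is $\Pi_1$, $\vec{a}$ is from $\mc{A}$, and $\vec{m}$ is from $N$, then $\mc{A} \models \exists \vec{x}\, \pi(\vec{a}, \vec{x})$.  The tuple $\vec{m}$ lies in one of the intervals determined by $\vec{a}$.  By the choice of $I$, this interval contains infinitely many successor pairs of $\mc{A}$.  So it contains a tuple $\vec{b}$ from $\mc{A}$, ordered like $\vec{m}$, whose entries are adjacent whenever the corresponding entries of $\vec{m}$ are adjacent.  All other gaps next to entries of $\vec{m}$ are infinite.  The gaps of $(\vec{a}, \vec{b})$ in $\mc{A}$ are therefore at most those of $(\vec{a}, \vec{m})$ in $\mc{M}$, so $\mc{A} \models \pi(\vec{a}, \vec{b})$.

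The successor pairs of $\mc{M}$ form a definable linear order that begins with $\alpha + K$ for some $\alpha \leq \omega$.  In this order, the first point of $K$ is the first point without an immediate successor.  Hence the theory of $\mc{M}$ determines $k_0, k_1, \dots$.  So $\Th_{\Sigma_3}(\mc{A})$ has continuum many completions, and Theorem~\ref{thm-Noeth} applies.
\end{proof}

\section{Cohesive powers of \texorpdfstring{$\omega$}{omega} over co-c.e.\ cohesive sets}\label{sec-CoCe}

When the types of $\mc{M}$ are given effectively enough, the cohesive set can be made co-c.e.  We now build the copy and the cohesive set together.

\begin{Theorem}\label{thm-CoCe}
Let $\mc{O}$ be an effective system on $\mc{A}$ for which every type is computable.  Let $\mc{M}$ be a positively saturated model of $T(\mc{A}, \mc{O})$ with domain $\Nb$, and suppose that $0''$ computes an index for the characteristic function of $\tp(\vec{m})$ from $\vec{m}$.  Then there are a computable copy $\mc{B}$ of $\mc{A}$ and a co-c.e.\ cohesive set $C$ with $\prod_C \mc{B} \iso \mc{M} \rst \mf{L}$.
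\end{Theorem}

\begin{proof}
The oracle $0''$ directs a back-and-forth argument by issuing instructions, and a computable construction follows approximations to them.  The instructions depend on the construction, and the recursion theorem resolves this circularity.

An \emph{instruction} is a pair $(e, c)$ of numbers, where we read $\varphi_c$ as a list of quantifier-free formulas.  A \emph{plan} is a finite sequence $\sigma = ((e_0, c_0), \dots, (e_{t-1}, c_{t-1}))$ of instructions.  The construction defines a partial computable function $\psi_\sigma$ for each non-empty plan $\sigma$.  Let
\begin{align*}
\vec{\chi}_\sigma = (\varphi_{e_0}, \psi_{\sigma \rst 1}, \varphi_{e_1}, \psi_{\sigma \rst 2}, \dots, \varphi_{e_{t-1}}, \psi_\sigma),
\end{align*}
and let $\theta_{\sigma, i}$ be the conjunction of the formulas $\varphi_{c_u}(j)$ for $u < t$ and $j < i$.  Say that $\theta_{\sigma, i}$ is \emph{available} at stage $s$ if these computations all converge within $s$ steps to quantifier-free formulas in $x_0, \dots, x_{2t-1}$.

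Fix a number $d$, and regard the values of the partial function $\varphi_d^{0''}$ as instructions.  Uniformly in $d$, there is a computable family of plans $\gamma(i, s)$ with the following two properties.  First, $\gamma(i) = \lim_s \gamma(i, s)$ exists for every $i$.  Second, if $\varphi_d^{0''}$ converges on $0, \dots, t-1$, then the plan formed by these values is an initial segment of $\gamma(i)$ for almost every $i$.  To obtain it, run $\varphi_d$ for $i$ steps on the inputs below $i$, using as oracle the $i$\textsuperscript{th} set in a $0'$-computable enumeration of $0''$.  Let $\gamma(i)$ be the longest plan so computed, and apply the limit lemma.

\medskip\noindent\emph{The construction.}
We use the framework of moves from Section~\ref{sec-Universal}.  Initially all strategies are \emph{inactive}.  An active strategy holds one number and has a \emph{guess}, which is a plan, and a \emph{level}, which is at most the length of its guess.  Strategy $i \leq s$ requires attention at stage $s$ if one of the following holds.
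\begin{enumerate}[(a)]
\item It is inactive, or its guess differs from $\gamma(i, s)$.
\item Case (a) fails, and there are an initial segment $\sigma = \tau^\frown(e, c)$ of its guess, of length greater than its level, and a number $n$ held by a strategy $j \geq i$ such that:
\begin{itemize}
\item $\theta_{\sigma, i}$ is available and $\psi_\sigma(n)$ is undefined;
\item the tuple $\vec{b} = (\vec{\chi}_\tau(n), \varphi_e(n))$ has converged by stage $s$ and lies in $\dom(g_s)$; and
\item there are an $s$-embedding $h \colon \ran(g_s) \to A$ fixing $P_{i,s}$ and an $a \in A$ with $\mc{A} \models \theta_{\sigma, i}(h(g_s(\vec{b})), a)$.
\end{itemize}
\end{enumerate}
The least such $i$ acts.  In case (a), it becomes active with guess $\gamma(i, s)$, level $0$, and no restraint, and it takes the least number that has never been held.  In case (b), it moves by $h$, puts $a$ into $\ran(g_{s+1})$, and defines $\psi_\sigma(n) = g_{s+1}^{-1}(a)$.  It then takes $n$, sets its level to $|\sigma|$, and restrains $\vec{\chi}_\sigma(n)$.  In both cases, all strategies $j > i$ become inactive and drop their restraints.  Every number that was held but is no longer held is \emph{discarded}.

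After the strategies $j < i$ have stopped acting and the guess of strategy $i$ has settled on $\gamma(i)$, each action of strategy $i$ raises its level.  So every strategy acts finitely often, and we obtain $\mc{B}$ and an isomorphism $g \colon \mc{B} \to \mc{A}$.  Let $n_i$ be the number finally held by strategy $i$, and let $C = \{n_i : i \in \Nb\}$.  Every number is held at some time, and a number passes only to strategies of smaller index until it is discarded.  Thus the infinite set $C$ is the complement of the set of discarded numbers, so it is co-c.e.

\medskip\noindent\emph{The instructions.}
Let $Y(\tau, e, \theta)$ be the set of $n$ such that, at the start of some stage $s$, the number $n$ is held, the tuple $\vec{b} = (\vec{\chi}_\tau(n), \varphi_e(n))$ has converged and lies in $\dom(g_s)$, and $\mc{A} \models \theta(g_s(\vec{b}))$.  These sets are c.e., uniformly in $d$, $\tau$, $e$, and $\theta$.

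Using $0''$, define plans $\sigma_t$ and tuples $\vec{m}_t$ from $\mc{M}$, starting from the empty ones.  Step $t$ is as follows.
\begin{enumerate}[(i)]
\item If $Y(\sigma_t, t, \theta)$ is infinite for every $\theta \in \tp(\vec{m}_t)$, let $e = t$.  Otherwise, let $e$ be a fixed index of a total function.
\item Search for an index of a type $q(\vec{x}, y) \supseteq \tp(\vec{m}_t)$ such that $Y(\sigma_t, e, \theta)$ is infinite for every $\theta \in q$.
\item Search for an $m'$ with $q^+ \subseteq \tp(\vec{m}_t, m')$.
\item Let $\vec{m}_{t+1} = (\vec{m}_t, m', t)$, let $\varphi_c$ list $\tp(\vec{m}_{t+1})$, let $\sigma_{t+1} = \sigma_t{}^\frown(e, c)$, and output $(e, c)$.
\end{enumerate}
Given indices for the types of $\mc{M}$, each question asked here is $\Pi_2$.  So the output is a partial $0''$-computable function of $d$ and $t$.  By the recursion theorem, fix $d$ such that $\varphi_d^{0''}(t)$ is the output of step $t$ whenever that output is defined.

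\begin{Claim*}
For every $t$, the steps before $t$ terminate, and almost every strategy $i$ has final guess extending $\sigma_t$ and final level at least $t$.
\end{Claim*}

Before proving the claim, we note two consequences of it for a given $t$.  The restraints ensure that, for every $\theta \in \tp(\vec{m}_t)$,
\begin{align*}
\mc{A} \models \theta(g(\vec{\chi}_{\sigma_t}(n))) \quad\text{for almost every $n \in C$}. \tag{$\star$}\label{eq-Match2}
\end{align*}
Members of $C$ are held at all late stages.  So for every such $\theta$ and every $e$,
\begin{align*}
C \cap W_e \subseteq^* Y(\sigma_t, e, \theta). \tag{$\star\star$}\label{eq-InY}
\end{align*}

\begin{proof}[Proof of Claim]
The case $t = 0$ is trivial.  Assume the claim for $t$.  For the $e$ chosen in (i), the set $Y(\sigma_t, e, \theta)$ is infinite for every $\theta \in \tp(\vec{m}_t)$.  This holds by definition in the first case and by~\eqref{eq-InY} in the second.  The sets $Y(\sigma_t, e, \theta)$ depend only on the relation that $\theta$ defines, and they turn disjunctions into unions.  The proof of Lemma~\ref{lem-Forth} therefore yields a type $q$ as in (ii).  Every type is computable, so search (ii) terminates.  Search (iii) terminates by Lemma~\ref{lem-Model}(2) and positive saturation.  Thus $\sigma = \sigma_{t+1}$ is defined, and it is an initial segment of $\gamma(i)$ for almost every $i$.

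Fix such an $i$, and suppose that its final level is at most $t$.  Choose $s_0 \geq i$ such that at all stages $s \geq s_0$, no strategy $j \leq i$ requires attention, $P_{i,s} = P_i$, and $\theta_{\sigma, i}$ is available.

No value of $\psi_\sigma$ is defined at a stage $s \geq s_0$.  For suppose that a strategy $j > i$ were to define one, using $n$, $h$, and $a$.  We have $P_{i,s} \subseteq P_{j,s}$, and $\theta_{\sigma, j}$ implies $\theta_{\sigma, i}$.  So the same $n$, $h$, and $a$ would make strategy $i$ require attention.

The formula $\theta_{\sigma, i}(\vec{x}, y, z)$ belongs to $\tp(\vec{m}_t, m', t)$, and $(\vec{m}_t, m')$ satisfies $q^+$.  By Lemma~\ref{lem-Model}(3), some $\rho \in q$ defines $\cl_{P_i}(\exists z\, \theta_{\sigma, i})$.  The set $Y(\sigma_t, e, \rho)$ is infinite, so it contains an $n$ that is first held after stage $s_0$.  At a stage $s$ witnessing that $n \in Y(\sigma_t, e, \rho)$, the number $n$ is held by a strategy $j > i$, and $\psi_\sigma(n)$ is undefined.  Lemma~\ref{lem-Closure} provides $h$ and $a$ as in (b).  So strategy $i$ requires attention at stage $s$, which is a contradiction.
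\end{proof}

If the first case of (i) occurs at step $t$, then $\varphi_t$ is an entry of $\vec{\chi}_{\sigma_{t+1}}$, so $C \subseteq^* W_t$ by~\eqref{eq-Match2}.  If the second case occurs, then $C \cap W_t$ is finite by~\eqref{eq-InY}.  Thus $C$ is cohesive, and every element of $\prod_C \mc{B}$ is represented by an entry of some $\vec{\chi}_{\sigma_t}$.  Every element of $\mc{M}$ is an entry of some $\vec{m}_t$.  By~\eqref{eq-Match2}, matching corresponding entries gives an isomorphism from $\mc{M} \rst \mf{L}$ onto $\prod_C \mc{B}$.
\end{proof}

\subsection*{The classification}

Two elements of a linear order are in the same \emph{block} if only finitely many elements lie between them.  The \emph{finite condensation} is the induced order on the blocks.  Give the usual presentation of $\omega$ the effective system from the proof of Theorem~\ref{thm-Noeth}.

\begin{Lemma}\label{lem-OmegaExt}
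Every type for this system is computable.  If a linear order $\mc{M}$ has first block $\omega$ and finite condensation $\bm{1} + \eta$, then $\omega \preceq_2 \mc{M}$ and $\mc{M}$ is positively saturated.  Moreover, an index for $\tp(\vec{m})$ can be computed from the ordering and gaps of $\vec{m}$.
\end{Lemma}

\begin{proof}
Consider any linear order with initial segment $\omega$.  For $\vec{a}$ from $\omega$, the ordering and gaps of $(\vec{a}, \vec{m})$ can be computed from $\vec{a}$ and the ordering and gaps of $\vec{m}$.  This proves the last assertion.  It also proves the first, because every type is realized in an elementary extension of $\omega$.

Suppose that $\mc{M} \models \pi(\vec{a}, \vec{m})$, where $\pi$ is $\Pi_1$ and $\vec{a}$ is from $\omega$.  The last gap of $(\vec{a}, \vec{m})$ is infinite.  Replace each of its other infinite gaps by $0$.  The result describes a tuple $(\vec{a}, \vec{b})$ in $\omega$ whose gaps are no larger, so $\omega \models \pi(\vec{a}, \vec{b})$.  Thus $\omega \preceq_2 \mc{M}$.

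Let $\Gamma(\vec{m}, y)$ be a finitely satisfiable set of $\Sigma_1$ formulas with further parameters from $\omega$.  Realize it by some $y'$ in an elementary extension of $\mc{M}$.  We may assume that $y'$ is not in $\mc{M}$.  Then $y'$ is above $\omega$ and infinitely far from every element of $\mc{M}$.  Let $u$ be the greatest entry of $(0, \vec{m})$ below $y'$, and let $v$ be the least entry above $y'$, if there is one.  By elementarity, $u$ and $v$ are in different blocks of $\mc{M}$.  Choose $y$ in a block of $\mc{M}$ strictly above that of $u$ and, if $v$ exists, strictly below that of $v$.  Then $(\vec{m}, y)$ has the same ordering and gaps as $(\vec{m}, y')$, so $y$ realizes $\Gamma$.
\end{proof}

In the next lemma, the assertion about the condensation is already a consequence of Shafer's saturation theorem~\cite[Theorem~2.6]{Shafer}, and a $0''$-computable presentation of the order is given in~\cite[Proposition~3.2]{GS}.  The main point is that $0''$ decides the block relation, although its definition is $\Sigma_3$.

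\begin{Lemma}\label{lem-OmegaNec}
Let $\mc{L}$ be a computable copy of $\omega$, and let $C$ be a $\Delta_2$ cohesive set.  Then $\prod_C \mc{L}$ has first block $\omega$ and finite condensation $\bm{1} + \eta$, and it has a presentation in which $0''$ computes the order, successor, and block relations.
\end{Lemma}

\begin{proof}
The statements `$C \subseteq^* W_e$' and `$C \cap W_e$ is finite' are both $\Sigma_3$, and they are complementary by cohesiveness.  So $0''$ decides them.  It follows that $0''$ decides which indices represent elements of $\prod_C \mc{L}$.  By the proof of Proposition~\ref{prop-Sound}, it also decides which $\Sigma_1$ formulas these elements satisfy.  Taking the least index in each class gives a presentation in which $0''$ computes the order and the successor relation.

Now let $[\chi] < [\chi']$.  Let $d_s(n)$ count the numbers $x < s$ that lie strictly between $\chi(n)$ and $\chi'(n)$ in $\mc{L}$, provided that both computations converge within $s$ steps.  Otherwise let $d_s(n) = 0$.  Let $d(n) = \lim_s d_s(n)$, which is finite.  By~\cite[Lemma~3.8]{DHMSSV}, $[\chi]$ and $[\chi']$ are in different blocks if and only if $d$ is unbounded on $C$.  Fix a computable approximation $(C_s)_{s \in \Nb}$ to $C$, and consider the c.e.\ set
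\begin{align*}
W = \bigl\{n : (\exists s \geq n)(\forall m < n)\bigl(m \in C_s \to d_s(m) < d_s(n)\bigr)\bigr\}.
\end{align*}

Suppose that $d$ is unbounded on $C$.  Then for infinitely many $n \in C$, $d(n)$ exceeds all earlier values of $d$ on $C$.  Each such $n$ is in $W$, so $C \subseteq^* W$.  Conversely, suppose that $C \subseteq^* W$, and let $s(n)$ be the least witness for $n \in W$.  Fix $m \in C$.  For almost every $n \in C$, we have $m \in C_{s(n)}$ and $d_{s(n)}(m) = d(m)$, and hence
\begin{align*}
d(m) < d_{s(n)}(n) \leq d(n).
\end{align*}
So $d$ is unbounded on $C$.  Thus $[\chi]$ and $[\chi']$ are in different blocks if and only if $C \subseteq^* W$, which $0''$ decides.

If they are in different blocks, then the last display also shows that $d_{s(n)}(n) \to \infty$ along $C$.  Send $n$ to a middle element, in the order of $\mc{L}$, of the set counted by $d_{s(n)}(n)$.  This partial computable function represents an element whose block is strictly between those of $[\chi]$ and $[\chi']$.  So the finite condensation is dense.  Finally, $\prod_C \mc{L}$ has first block $\omega$ and no last block by~\cite[Lemmas~4.1 and~4.3]{DHMSSV}.
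\end{proof}

\begin{Theorem}\label{thm-Omega}
The following are equivalent for a countable linear order $\mc{M}$.
\begin{enumerate}[(1)]
\item $\mc{M} \iso \prod_C \mc{L}$ for some computable copy $\mc{L}$ of $\omega$ and some co-c.e.\ cohesive set $C$.
\item $\mc{M} \iso \prod_C \mc{L}$ for some computable copy $\mc{L}$ of $\omega$ and some $\Delta_2$ cohesive set $C$.
\item $\mc{M}$ has first block $\omega$, has finite condensation $\bm{1} + \eta$, and has a presentation in which $0''$ computes the order, successor, and block relations.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem-OmegaNec}.  Assume (3), and fix such a presentation with domain $\Nb$, together with its least element.  Then $0''$ computes the gaps of any tuple.  The last gap is infinite, the block relation tells which other gaps are finite, and the successor relation gives their sizes.  By Lemma~\ref{lem-OmegaExt}, the hypotheses of Theorem~\ref{thm-CoCe} hold for $\mc{A} = \omega$ and $\mc{M}$.  This gives (1).
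\end{proof}

\end{document}
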